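\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Regular simplices and the association schemes of\\
mutually unbiased bases and Kerdock codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ks}{K_{\rm short}}

\begin{document}

\maketitle

\begin{abstract}
Abdukhalikov, Bannai and Suda proved that every maximal set of mutually
unbiased bases in $\mathbb{R}^N$ gives a 3-class association scheme on
$N^2/4$ points in $\mathbb{R}^{N-2}$. We give a short proof by elementary
linear algebra. The points split into regular simplices, and one trace
computation shows that their Gram matrix is a multiple of a projection.
The primitive idempotents and both eigenmatrices can then be read off.
The same idempotents give the duality between the schemes of shortened
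quaternary Kerdock codes and punctured Preparata codes.
\end{abstract}

\section{Introduction}

A configuration of 64 points in $\mathbb{R}^{14}$, which carries a 3-class
association scheme, was conjectured in \cite{Bal} to be universally optimal.
K.~Abdukhalikov, E.~Bannai and S.~Suda \cite{ABS} recognized it as the case
$N=16$ of a general construction. Their main result \cite[Theorem 5]{ABS}
attaches a 3-class scheme $Y$ of size $N^2/4$, with explicit eigenmatrices,
to any $N/2+1$ mutually unbiased bases (MUB) of $\mathbb{R}^N$.
For $\mathbb{Z}_4$-linear Kerdock codes they also identified the dual scheme
\cite[Theorem 1]{ABS}, which accounts for a formal duality found by
D.~de~Caen and E.~R.~van~Dam \cite{Caen}.

The proof of the main result in \cite{ABS} rests on the theory of Delsarte,
Goethals and Seidel \cite{DGS}. A Gegenbauer expansion of the annihilator
polynomial shows that $Y$ is a spherical 3-design. This gives eight linear
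equations for nine intersection numbers. One of these numbers is found
separately, and an $8\times 8$ determinant shows that it determines the
others. The eigenmatrices then have to be computed from the solution.
Suda later proved a stronger regularity property of maximal MUB
\cite[Theorem 4.3]{Suda2}. For the set $Y$ his argument uses the same
expansion, together with the linear systems of \cite{Suda1}.
These are the two proofs for arbitrary maximal MUB that we know of.

We prove the result (Theorem \ref{mub}) by writing down the primitive
idempotents. Put $q=N/2$. The set $Y$ consists of $q$ regular simplices
centred at the origin. If $G$ is its suitably scaled Gram matrix and $B$ is
the matrix of the relation ``to lie in the same simplex'', then everything
follows from
$$GB=0,\qquad G^2=q^2G,$$
and these identities take a few lines. We need no orthogonal polynomials,
no design theory and no intersection numbers. The duality theorem
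(Theorem \ref{dual}) follows by writing the same idempotents as sums of
characters. In \cite{ABS} it is derived from a description of the cosets of
the punctured Preparata code, which uses the minimum distance of the
Preparata code. Here the coset representatives come out as a consequence.

The ingredients have earlier sources. The trace computation is the equality
case of Welch's bound \cite{Welch}, familiar from the frame potential
\cite{BF}. The use of a Gram matrix as an idempotent appears in \cite{DGS},
and for two-distance sets in \cite{BGOY}. The closest geometric picture is
that of B.~Kodalen \cite{Kod}, who relates linked systems of symmetric
designs to unions of regular simplices. His simplices span the whole space,
so each is a tight frame by itself, as is each basis in the 4-class schemes
of \cite{LMO}. Ours span subspaces of half the dimension, and their union is
tight only because the number of bases is maximal.

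\section{Mutually unbiased bases and unions of simplices}

In this section we prove the main theorem of \cite{ABS}.

Let nonempty symmetric relations $R_0,\dots,R_3$ partition $Y\times Y$, with
$R_0$ the diagonal. They form an association scheme if the span of their
adjacency matrices $A_0,\dots,A_3$ is closed under multiplication.
The primitive idempotents $E_0,\dots,E_3$ of this algebra define the
eigenmatrices by
$$A_k=\sum_j P_{jk}E_j,\qquad |Y|E_j=\sum_k Q_{kj}A_k.$$
We write $J$ for the all-one matrix. Orthonormal bases of $\mathbb{R}^N$ are
mutually unbiased if vectors from different bases always have inner product
$\pm1/\sqrt N$. Throughout, $N=2q>4$. The degenerate case $N=4$ is covered in
Remark (1).

\begin{theorem}
\label{mub}
Let $X$ consist of the vectors of $N/2+1$ mutually unbiased bases of
$\mathbb{R}^N$ and their negatives, and let $u,v\in X$ be orthogonal.
Project the set
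$$Y'=\{x\in X \mid (x,u)=(x,v)=1/\sqrt N\}$$
orthogonally to $\langle u,v\rangle^\perp$ and rescale it to a set $Y$ of
unit vectors. Then $|Y|=N^2/4$, and the inner products
$1$, $\frac{-\sqrt N-2}{N-2}$, $\frac{\sqrt N-2}{N-2}$, $\frac{-2}{N-2}$
define a 3-class association scheme on $Y$ with eigenmatrices
$$
P=\begin{pmatrix}
1&\frac{(N-2\sqrt N)(N-2)}{8}&\frac{(N+2\sqrt N)(N-2)}{8}&\frac N2-1\\[3pt]
1&-\frac{\sqrt N(N-4)}{8}&\frac{\sqrt N(N-4)}{8}&-1\\[3pt]
1&\frac{\sqrt N}{2}&-\frac{\sqrt N}{2}&-1\\[3pt]
1&-\frac{N-2\sqrt N}{4}&-\frac{N+2\sqrt N}{4}&\frac N2-1
\end{pmatrix},
$$
$$
Q=\begin{pmatrix}
1&N-2&\frac{(N-2)(N-4)}{4}&\frac N2-1\\[3pt]
1&-\sqrt N-2&\sqrt N+2&-1\\[3pt]
1&\sqrt N-2&-\sqrt N+2&-1\\[3pt]
1&-2&-\frac N2+2&\frac N2-1
\end{pmatrix}.
$$
\end{theorem}

We first treat the unions of simplices that will occur.

\begin{lemma}
\label{simp}
Let $Y\subset\mathbb{R}^{N-2}$ be partitioned into $q$ blocks of $q$ vectors
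each, and suppose that
\begin{equation}
\label{ip}
(x,y)+2=\begin{cases}
N&\text{if $x=y$,}\\
0&\text{if $x\ne y$ lie in the same block,}\\
\pm\sqrt N&\text{if $x,y$ lie in different blocks.}
\end{cases}
\end{equation}
Let $G$ be the Gram matrix of $Y$. Let $B_{xy}=1$ if $x,y$ lie in the same
block, and $B_{xy}=0$ otherwise.

a) We have $GB=0$ and $G^2=q^2G$.

b) The relations $R_0,R_1,R_2,R_3$ on which $(x,y)+2$ equals
$N,-\sqrt N,\sqrt N,0$, respectively, form an association scheme with the
eigenmatrices $P$, $Q$ above. Its primitive idempotents are
\begin{equation}
\label{idem}
E_0=\frac{J}{q^2},\qquad E_1=\frac{G}{q^2},\qquad
E_2=I-\frac Bq-\frac{G}{q^2},\qquad E_3=\frac Bq-\frac{J}{q^2}.
\end{equation}
\end{lemma}

{\em Proof}. a) The sum of the vectors in a block has squared length
$qN-2q^2=0$. Hence $GB=0$, and $\sum_y(x,y)=0$ for each $x\in Y$.
Since $4q^2=N^2$, it follows that
$$\sum_{y}(x,y)^2=\sum_y\bigl((x,y)+2\bigr)^2-4q^2=(q^2-q)N=q^2(N-2).$$
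Thus $\tr G^2=q^4(N-2)$, while $\tr G=q^2(N-2)$. Let $U$ be the
$q^2\times(N-2)$ matrix whose rows are the vectors of $Y$, so that $G=UU^T$.
Then
$$\tr\bigl((U^TU-q^2I)^2\bigr)=\tr G^2-2q^2\tr G+q^4(N-2)=0.$$
As $U^TU-q^2I$ is real and symmetric, it vanishes. Therefore
$G^2=U(U^TU)U^T=q^2G$.

b) We have $A_1+A_2=J-B$, and (\ref{ip}) says that
$G+2J=NI+\sqrt N(A_2-A_1)$. So
\begin{equation}
\label{adj}
A_0=I,\qquad A_{1},A_2=\frac{J-B}{2}\mp\frac{G+2J-NI}{2\sqrt N},\qquad A_3=B-I,
\end{equation}
and both the $A_k$ and the $E_j$ span the space $\langle I,J,B,G\rangle$.

The matrices $J/q^2$ and $B/q$ are the orthogonal projections onto the
constant functions and onto the functions constant on each block. By a),
$G/q^2$ is the orthogonal projection onto a subspace orthogonal to both.
Hence the $E_j$ are mutually orthogonal projections with sum $I$. Their
traces $1$, $N-2$, $(q-1)(q-2)$, $q-1$ are nonzero, so they span an algebra of
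dimension four. Thus the $A_k$ are nonzero and form an association scheme
with primitive idempotents $E_j$.

The columns of $Q$ list the entries on $R_0,\dots,R_3$ of the matrices
$q^2E_j$, that is, of $J$, $G$, $q^2I-qB-G$ and $qB-J$. These are as stated.
On the images of $E_0,E_1,E_2,E_3$ the triple $(J,B,G)$ acts by the scalars
$$(q^2,q,0),\qquad(0,0,q^2),\qquad(0,0,0),\qquad(0,q,0).$$
Substituting them in (\ref{adj}) gives the four rows of $P$. $\Box$

\medskip

{\em Proof of Theorem \ref{mub}}. Being orthogonal, $u$ and $v$ belong up to
sign to the same basis, and this basis contributes nothing to $Y'$.
Take any of the other $q$ bases, and choose the signs of its vectors $x$ so
that $(x,u)=1/\sqrt N$. Since $\sum_x(u,x)(x,v)=(u,v)=0$, exactly half of them
have $(x,v)=1/\sqrt N$. So $Y'$ consists of $q$ blocks of $q$ orthonormal
vectors, one block from each of these bases.

For $x\in Y'$ the vector $\bar x=\sqrt N x-u-v$ is $\sqrt N$ times the
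projection of $x$, and
$$(\bar x,\bar y)+2=N(x,y).$$
Hence the vectors $\bar x$ satisfy (\ref{ip}), and Lemma \ref{simp} applies.
Dividing them by $\sqrt{N-2}$ gives $Y$. $\Box$

\medskip

\noindent
{\bf Remarks.}
(1) For $N=4$ the same proof gives $E_2=0$, and $A_1=0$ because its row sums
vanish. Then $Y$ is a square. It is a 2-class scheme, with the eigenmatrices
obtained from $P$ and $Q$ by deleting the rows and columns that belong to
$A_1$ and $E_2$.

(2) With $f+1$ bases, $f\ge1$, there are $f$ blocks, and the computation in a)
gives
$$\tr\bigl((U^TU-fqI)^2\bigr)=2fq^2(q-f).$$
This recovers the known bound $f+1\le N/2+1$ (see \cite{Cal}) and shows where
maximality is used.

(3) Under the map $c\mapsto(-1)^c/\sqrt N$ on bits, a binary Kerdock code
gives, together with the standard basis, a maximal set of MUB \cite{Cal}.
Taking $u$ and $v$ in the standard basis, we obtain the scheme on the doubly
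shortened code \cite[Proposition 3]{ABS}.

\section{Quaternary Kerdock codes and dual schemes}

In this section we deduce the duality theorem of \cite{ABS} from the formulas
(\ref{idem}).

We use the Kerdock codes of \cite{Cal}. Let $m\ge3$ be odd, $q=2^m$ and
$V=\mathbb{F}_2^m$. For a symmetric binary $m\times m$ matrix $H$ and $v\in V$
put $T_H(v)=vHv^T\in\mathbb{Z}_4$, where all entries are read as
$0,1\in\mathbb{Z}_4$. This value does not change if an even vector is added to
$v$, so
\begin{equation}
\label{quad}
T_H(u+v)=T_H(u)+T_H(v)+2uHv^T\qquad(u,v\in V).
\end{equation}
Given a set $S$ of $q$ such matrices whose pairwise differences are
non-singular, the Kerdock code is
$$K=\{(T_H(v)+2s\cdot v+\varepsilon)_{v\in V}\mid
H\in S,\ s\in V,\ \varepsilon\in\mathbb{Z}_4\}.$$
We assume that $K$ is $\mathbb{Z}_4$-linear. Its dual $K^\perp$ is the
Preparata code.

Fix any position $p\in V$, and let $L=\mathbb{Z}_4^{V\setminus\{p\}}$, with
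standard basis $e_v$. The shortened code $\Ks\subset L$ is formed by the words
of $K$ that vanish at $p$. The punctured code $C\subset L$ is the image of
$K^\perp$ under deletion of the coordinate $p$. By these definitions
$C^\perp=\Ks$. So $L/C$ is the character group of $\Ks$, the coset $a+C$ giving
the character $z\mapsto i^{a\cdot z}$, where $i=\sqrt{-1}$. Put
$$W_0=\{0\},\qquad W_1=\{\pm e_v\},\qquad W_2=\{e_v-e_w\mid v\ne w\},\qquad
W_3=\{2e_v\},$$
where $v,w$ run through $V\setminus\{p\}$.

\begin{theorem}
\label{dual}
The Lee distances $0$, $q+\sqrt{q/2}$, $q-\sqrt{q/2}$, $q$ define an abelian
3-class association scheme on $\Ks$ with eigenmatrices $P$ and $Q$.
The relations
$$R'_j=\{(a+C,b+C)\mid a-b\in W_j+C\},\qquad 0\le j\le3,$$
define its dual scheme on $L/C$, which has eigenmatrices $P'=Q$ and $Q'=P$.
\end{theorem}

For $z\in L$ we set $z_p=0$ and $\sigma(z)=\sum_{v\in V}i^{z_v}$. The values of
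this sum on Kerdock codes are well known \cite{Cal,Ham}. We include the usual
proof.

\begin{lemma}
\label{gauss}
The code $\Ks$ splits into $q$ blocks of $q$ words such that the following
holds for distinct words $x,y$ and $z=x-y$.

a) If $x,y$ lie in the same block, then $\sigma(z)=0$ and $\sigma(2z)=q$.

b) Otherwise $\sigma(z)=\sqrt{q/2}\,(\pm1\pm i)$ and $\sigma(2z)=0$.
\end{lemma}

{\em Proof}. For each pair $(H,s)$ exactly one $\varepsilon$ gives a word
vanishing at $p$. We group these words according to $H$. Let $x,y$ come from
distinct pairs $(H,s)$, $(H',s')$. If $H=H'$, then $z_v=2(s-s')\cdot(v-p)$,
which gives a).

If $H\ne H'$, put $D=H-H'$ and $g(v)=z_v-z_0$. By (\ref{quad}),
$g(u+v)-g(v)=g(u)+2uDv^T$. As $D$ is non-singular,
$$|\sigma(z)|^2=\sum_{u}i^{g(u)}\sum_v(-1)^{uDv^T}=q.$$
Two squares whose sum is divisible by 4 are both even. So, $m$ being odd, the
only way to write $2^m$ as a sum of two squares is $2^{m-1}+2^{m-1}$. This
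gives the stated values of the Gaussian integer $\sigma(z)$. Next, $g(v)$ is
congruent modulo 2 to the linear form $\sum_kD_{kk}v_k$. This form is nonzero,
since an alternating matrix of odd order is singular. Hence $\sigma(2z)=0$.

In both cases $\sigma(z)\ne q$, so distinct pairs give distinct words. $\Box$

\medskip

{\em Proof of Theorem \ref{dual}}. Send $x\in\Ks$ to the vector
$\sqrt2\,(i^{x_v})_{v\ne p}$ of $\mathbb{C}^{q-1}=\mathbb{R}^{N-2}$.
An element $c\in\mathbb{Z}_4$ has Lee weight $1-\operatorname{Re}i^c$. So, with
$z=x-y$, the real Gram matrix $G$ of these vectors satisfies
$$G_{xy}+2=2\operatorname{Re}\sigma(z)=N-2\,{\rm wt}_{\rm Lee}(z).$$
By Lemma \ref{gauss} condition (\ref{ip}) holds, and Lemma \ref{simp} gives the
scheme on $\Ks$. It is abelian, as its relations depend only on $x-y$.

Lemma \ref{gauss} also shows that $\sigma(2z)=qB_{xy}$ and
$|\sigma(z)|^2-q=(q^2I-qB)_{xy}$ for all $x,y$. For the sums
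$\chi_j(z)=\sum_{a\in W_j}i^{a\cdot z}$ we therefore have $\chi_0(z)=J_{xy}$ and
\begin{align*}
\chi_1(z)&=2\operatorname{Re}\sigma(z)-2=G_{xy},\\
\chi_2(z)&=|\sigma(z)-1|^2-(q-1)=|\sigma(z)|^2-q-\chi_1(z)=(q^2I-qB-G)_{xy},\\
\chi_3(z)&=\sigma(2z)-1=(qB-J)_{xy}.
\end{align*}
By (\ref{idem}) this means that
\begin{equation}
\label{char}
\chi_j(x-y)=q^2(E_j)_{xy}=Q_{kj}\qquad\text{for }(x,y)\in R_k.
\end{equation}
Since $\sum_jE_j=I$, the sum $\sum_j\chi_j$ is the regular character of $\Ks$,
which contains every character exactly once. Hence $W_0\cup\dots\cup W_3$ is a
set of coset representatives for $C$, and the $R'_j$ partition
$L/C\times L/C$. By (\ref{char}), $E_j$ is the projection onto the span of the
characters given by $W_j$. So the $R'_j$ are the relations dual to the $R_k$.

Finally, let $A'_j$ be the adjacency matrix of $R'_j$. It is symmetric because
$W_j=-W_j$. The functions $a+C\mapsto i^{a\cdot z}$, $z\in\Ks$, form an
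orthogonal basis of eigenvectors of $A'_j$, with eigenvalues $\chi_j(z)$.
Let $E'_k$ be the orthogonal projection onto the span of those with
$(z,0)\in R_k$. Then (\ref{char}) gives $A'_j=\sum_kQ_{kj}E'_k$. As $Q$ is
invertible, the $A'_j$ span the same algebra as the $E'_k$. So they form an
association scheme with $P'=Q$ and $Q'=q^2Q^{-1}=P$. $\Box$

\medskip

\noindent
{\bf Remark.} The formula for $|\sigma|^2$ is the character form of the fact
that $C$ and the cosets $e_v+C$ form a relative difference set in $L/C$.
This property was used in \cite{BD} and \cite{Hu} to construct related 5-class
schemes on Galois rings.

\end{document}
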